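\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}

\title[Sharp asymptotics for racks and quandles]{Sharp asymptotics for finite racks and quandles with a large orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Saki and Faghihi showed that, among the isomorphism classes of racks or quandles of order \(n\), the proportion with an orbit of size at least three is at most \(2^{-cn}\) for some \(c>0\) and all large \(n\). We find an asymptotic formula for this proportion. It shows that their bound holds exactly when \(c<1-\frac12\log_2 3\). We also find an asymptotic formula for orbits of size at least any fixed \(d\ge3\), and the sharp exponent uniformly for \(3\le d<n\). The proportion that is not \(2\)-reductive is exponentially smaller: it is asymptotic to \(2^{-n}n\log_2 n\) for racks and to twice this for quandles. Finally, we determine the numbers of racks and quandles of order \(n\) up to a factor \(1+o(1)\).
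\end{abstract}
\maketitle

\section{Introduction}

A rack is a set \(R\) with a binary operation \(*\) whose translations \(L_x\colon y\mapsto x*y\) are permutations satisfying \(L_{x*y}=L_xL_yL_x^{-1}\). It is a quandle if, in addition, every \(L_x\) fixes \(x\). The translations generate the inner automorphism group \(\Inn(R)\), and by an orbit of \(R\) we mean an orbit of this group. The defining identity extends to
\begin{equation}\label{eq:equivariance}
L_{g(x)}=gL_xg^{-1}\qquad(g\in\Inn(R),\ x\in R).
\end{equation}
The rack is called \(2\)-reductive when \(L_{x*y}=L_y\) identically, that is, when \(\Inn(R)\) is abelian. It is called medial when \(L_{x*y}L_z=L_{x*z}L_y\) identically. Thus \(2\)-reductive racks are medial. The dihedral quandle of order three is \(\mathbb Z/3\mathbb Z\) with \(x*y=2x-y\).

We treat racks and quandles together, putting \(\epsilon=0\) for racks and \(\epsilon=1\) for quandles. In either case, \(T(n)\) is the number of isomorphism classes of order \(n\), and \(p_d(n)\) is the proportion of these classes that have an orbit of size at least \(d\). Logarithms are to base two.

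Blackburn proved that \(T(n)\ge2^{n^2/4-O(n\log n)}\) \cite{Blackburn}, and Ashford and Riordan proved that \(T(n)\le2^{n^2/4+o(n^2)}\) \cite[Theorem~1.1]{AR}. Vojt\v{e}chovsk\'y and Yang computed \(T(n)\) for \(n\le13\) and asked for the limiting proportion of \(2\)-reductive classes \cite[Problem~6.2]{VY}. Saki and Faghihi showed that the limit is \(1\). They did so by proving that \(p_3(n)\le2^{-cn}\) for an unspecified \(c>0\) and all large \(n\) \cite[Theorem~1.1]{SF}. We replace these bounds by asymptotic formulas.

Let \(\lambda=\lambda(n)\) be the positive solution of \(\lambda^22^\lambda=n/2\), so that \(\lambda\sim\log n\). Put \(\xi=n-\epsilon-\lambda\) and
\[
\vartheta(x)=\sum_{j\in\mathbb Z}2^{-(x+2j)^2/4},\qquad
\delta_d=d-1-\log d,\qquad
\mu_d=\sum_{A}\frac1{|\Aut A|},
\]
where \(A\) runs over the abelian groups of order \(d\) up to isomorphism. The function \(\vartheta\) is positive and continuous with period two, so it lies between two positive constants.

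\begin{theorem}\label{thm:main}
The following hold for racks and for quandles as \(n\to\infty\).
\begin{enumerate}
\item[(a)] For each fixed \(d\ge3\),
\[
p_d(n)\sim\mu_d\,2^{\delta_d^2/4}\,
\frac{\vartheta(\xi-d+1-\log d)}{\vartheta(\xi)}\,
\frac{(n/2)^{(d-1+\log d)/2}}{(\log n)^{\log d-1}}\,
2^{-\delta_d(n-\epsilon)/2}.
\]
\item[(b)] Uniformly for \(3\le d<n\),
\[
p_d(n)=2^{-(1+o(1))\delta_d(2n-\delta_d)/4}.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:sharp}
For racks and for quandles,
\[
p_3(n)=\Theta\bigl(n^{1+(\log3)/2}(\log n)^{1-\log3}(3/4)^{n/2}\bigr).
\]
Hence \(p_3(n)\le2^{-cn}\) holds for all large \(n\) if and only if \(c<1-\frac12\log3=0.2075\ldots\).
\end{corollary}

\begin{proof}
Take \(d=3\) in Theorem~\ref{thm:main}(a). We have \(2^{-\delta_3}=3/4\), and the factor multiplying \((3/4)^{n/2}\) tends to infinity at a polynomial rate.
\end{proof}

Most racks with an orbit of size at least three are still \(2\)-reductive. The next theorem gives the exact rate of convergence in the problem of Vojt\v{e}chovsk\'y and Yang.

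\begin{theorem}\label{thm:reductive}
The proportion of isomorphism classes of order \(n\) that are not \(2\)-reductive is asymptotic to
\[
\frac{n\log n}{2^n}\quad\text{for racks},\qquad
\frac{2n\log n}{2^n}\quad\text{for quandles}.
\]
So is the proportion that are not medial. In almost all of these exceptional classes there is exactly one orbit of size at least three. This orbit is a dihedral quandle of order three, and the elements outside it act trivially on it.
\end{theorem}

We write \((n/2)!\) for \(\Gamma(n/2+1)\).

\begin{theorem}\label{thm:count}
For racks and for quandles,
\begin{align*}
T(n)&=\bigl(1+O(n^2(3/4)^{n/2})\bigr)
\sum_{2m+\ell=n}\frac{2^{m(m+\ell-\epsilon)}}{m!\,\ell!}\\
&\sim\frac{\vartheta(\xi)\,e^\lambda}{\sqrt{2\pi\lambda}\,(n/2)!}\,
2^{((n-\epsilon)^2+\lambda^2+2\epsilon\lambda)/4}.
\end{align*}
\end{theorem}

We attach to each rack a subrack, its core, outside which the operation is given by independent choices. We then count the racks with each possible core. Theorem~\ref{thm:types} gives the resulting asymptotic formula for every condition on the type of the core, as defined in Section~\ref{sec:core}.

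The proofs do not assume any of the earlier enumeration results, but they use several earlier ideas. The arrays in Section~\ref{sec:prescribed} extend Blackburn's binary matrix construction \cite{Blackburn} and its use in \cite[Section~3]{SF}. Jedli\v{c}ka, Pilitowska, Stanovsk\'y and Zamojska-Dzienio counted \(2\)-reductive quandles by applying Burnside's lemma to related matrices over abelian groups \cite{JPSZ}. Section~\ref{sec:many} adapts the greedy encoding of Ashford and Riordan \cite{AR}. It gives a power saving in the error term, and it replaces the qualitative stability result \cite[Proposition~7.4.4]{Ashford} on which \cite{SF} relies.

\section{The core of a rack}\label{sec:core}

Let \(R\) be a finite rack and put \(G=\Inn(R)\). Call an orbit \emph{large} if it has at least three elements. Call an orbit \(\{u,v\}\) \emph{active} if \(L_u\ne L_v\). All other orbits are \emph{plain}. Let \(B\) be the union of the large orbits. The \emph{core} \(C\) is the union of the large and the active orbits.

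If \(P\) is an orbit of size at most two, then \(\Sym(P)\) is abelian, so \eqref{eq:equivariance} shows that \(L_x|_P\) depends only on the orbit of \(x\). Consequently
\begin{equation}\label{eq:active}
L_u|_B\ne L_v|_B\quad\text{for every active orbit }\{u,v\}.
\end{equation}
In particular, the core is empty exactly when there is no large orbit.

The \emph{type} of \(R\) consists of the subrack \(C\), its partition into \(G\)-orbits \(O\), and the permutation groups \(H_O=G|_O\) for \(O\subseteq C\). An isomorphism of types is a bijection of cores that transports all of this structure. We count types up to isomorphism. In the quandle case we admit only types of quandles. The empty type is written \(\emptyset\).

Fix a type \(\tau\). For each of its orbits put
\[
A_O=\{z\in Z(H_O):L_{z(x)}|_C=L_x|_C\text{ for all }x\in O\},
\]
and let \(A=\prod_OA_O\le\Sym(C)\). These groups are determined by \(\tau\). If \(y\) lies in a plain orbit, then \(L_y\) is central in \(G\) by \eqref{eq:equivariance}. Hence \(L_{L_y(x)}=L_x\) for all \(x\), and so \(L_y|_C\in A\). It follows that
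\begin{equation}\label{eq:generate}
H_O=\langle A_O,\ L_x|_O:x\in C\rangle.
\end{equation}

We use the following parameters of \(\tau\) throughout. Let \(h=|B|\), \(k=|C|\) and \(b=\log|A|\), and let \(t\) be the number of orbits in \(C\). Let \(a\) be the index in \(\Aut\tau\) of the subgroup of automorphisms that preserve each orbit and centralize \(A\). The \emph{defect} of \(\tau\), or of any rack of this type, is
\[
\delta=k-t-b=\sum_{O\subseteq C}\delta(O),
\qquad\text{where }\delta(O)=|O|-1-\log|A_O|.
\]
The \emph{dihedral type} is the type of the dihedral quandle of order three. It has \(k=3\), \(t=1\), \(b=0\), \(a=1\) and \(\delta=2\).

\begin{lemma}\label{lem:defect}
Let \(\tau\) be a type.
\begin{enumerate}
\item[(a)] We have \(k/8\le\delta\le k\). Thus only finitely many types have defect below a given bound.
\item[(b)] If \(\tau\) has an orbit of size at least \(d\ge3\), then \(\delta\ge\delta_d\). Equality holds exactly when \(C\) is a single orbit of size \(d\) and \(H_C\) is abelian.
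\item[(c)] If some \(H_O\) is nonabelian, then \(\delta\ge2\). Equality holds only for the dihedral type.
\end{enumerate}
\end{lemma}

\begin{proof}
The centralizer of a transitive group is semiregular. Hence \(|A_O|\) divides \(|O|\). If \(|A_O|=|O|\), then \(A_O\) is transitive, and the same fact gives \(H_O=A_O\).

For an active orbit, \eqref{eq:active} gives \(A_O=1\) and \(\delta(O)=1\). For a large orbit we have \(\delta(O)\ge\delta_{|O|}\). The ratio \(\delta_d/d\) is increasing for \(d\ge3\), and \(\delta_3/3>1/8\). This proves (a), the inequality in (b), and the necessity of the condition for equality in (b). Conversely, suppose that \(C\) is one orbit and \(H_C\) is abelian. Then \(H_C\) is regular and \(L_x|_C\) is constant for \(x\in C\). Thus \(A=H_C\) and \(\delta=\delta_{|C|}\).

Now let \(H_O\) be nonabelian. Then \(|A_O|\) is a proper divisor of \(|O|\ge3\). If \(|O|=3\), then \(\delta(O)=2\). Otherwise \(\delta(O)\ge|O|-\log|O|\ge2\). Therefore \(\delta\ge2\), and equality requires that \(C=O\) and that \((|O|,|A_O|)\) is \((4,2)\) or \((3,1)\).

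In the case \((4,2)\), the group \(A_O\) has two orbits, so \(L_x|_O\) takes at most two values for \(x\in O\). Conjugation by \(H_O\) permutes these values. Each value fixes itself under conjugation and hence fixes the other. So the values commute, and \eqref{eq:generate} makes \(H_O\) abelian, a contradiction. In the case \((3,1)\), the conjugate permutations \(L_x|_O\) generate \(H_O=\Sym(O)\), so none is the identity. By \eqref{eq:equivariance}, \(L_x|_O\) commutes with the transposition fixing \(x\). It therefore equals that transposition, and \(\tau\) is dihedral.
\end{proof}

The next proof recovers the action on an active orbit by conjugation, as in the proof of \cite[Lemma~2.1]{SF}.

\begin{lemma}\label{lem:types}
The number of types with given \(k\ge h\ge3\) is at most \(2^{2kh(\log h)^2}\).
\end{lemma}

\begin{proof}
Label \(C\) so that \(B\) comes first and each active orbit consists of consecutive points. Specify \(L_x|_B\) for all \(x\in C\), and specify the subgroup \(\prod_{O\subseteq B}H_O\) of \(\Sym(B)\). This subgroup determines the large orbits and their groups. By \eqref{eq:equivariance} and \eqref{eq:active}, \(L_x\) is trivial on an active orbit \(\{u,v\}\) if and only if \(L_x|_B\) commutes with \(L_u|_B\). So the type is determined. A subgroup of \(\Sym(B)\) can be generated by at most \(\log(h!)\) elements. Hence there are at most \((h!)^{k+\log(h!)}\le2^{2kh(\log h)^2}\) choices.
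\end{proof}

\section{Racks of a prescribed type}\label{sec:prescribed}

Let \(\tau\) be a type and let \(n=k+2m+\ell\). Write \(E_\tau(m,\ell)\) for the number of isomorphism classes of type \(\tau\) with \(m\) plain two-element orbits and \(\ell\) singleton orbits. Write \(E_\tau(n)\) for the number of classes of type \(\tau\) and order \(n\).

Adjoin to \(C\) disjoint pairs \(Q_1,\ldots,Q_m\) and singletons \(Q_{m+1},\ldots,Q_{m+\ell}\). An \emph{array} consists of a binary \((m+\ell)\times m\) matrix \(M\), a binary \(t\times m\) matrix \(W\) with rows indexed by the orbits of \(\tau\), and elements \(z_1,\ldots,z_{m+\ell}\in A\). For quandles we require \(M_{ii}=0\) for \(i\le m\).

An array defines translations as follows. For \(x\in Q_i\), the map \(L_x\) acts as \(z_i\) on \(C\), and it swaps the pair \(Q_j\) exactly when \(M_{ij}=1\). For \(x\) in an orbit \(O\) of \(\tau\), it acts on \(C\) as prescribed by \(\tau\), and it swaps \(Q_j\) exactly when \(W_{Oj}=1\). Every \(L_x\) preserves every \(Q_i\).

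Let \(N=N(m,\ell)\) be the number of arrays, and put \(s=t-\epsilon-b\). Then
\begin{equation}\label{eq:N}
\begin{split}
\log N&=m(m+\ell+t-\epsilon)+b(m+\ell)\\
&=\frac{(n-\epsilon-\delta)^2}{4}-\frac{(\ell+s)^2}{4}-b(t-\epsilon).
\end{split}
\end{equation}
Here \(b(t-\epsilon)\ge0\), because \(b=0\) when \(t=0\). The group
\[
\Lambda=\Aut\tau\times\Sym(m)\times\Sym(\ell)
\]
acts on arrays by relabelling. The first factor permutes the rows of \(W\) and conjugates the \(z_i\). The other two factors permute the indices of the \(Q_i\).

\begin{lemma}\label{lem:arrays}
Every array defines a rack, which is a quandle in the quandle case. Call the array \emph{valid} if the plain orbits of this rack are the \(Q_i\) and its type on \(C\) is exactly \(\tau\). An array is valid whenever \(M\) has no zero column and the \(z_i\) generate \(A\). The number of \(\Lambda\)-orbits of valid arrays is \(E_\tau(m,\ell)\).
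\end{lemma}

\begin{proof}
We check that \(L_{L_x(y)}=L_xL_yL_x^{-1}\). Translations by points outside \(C\) commute with all translations. If \(y\notin C\), both sides therefore equal \(L_y\). The same holds if \(x\notin C\) and \(y\in C\), by the definition of \(A\). If \(x,y\in C\), then the two sides agree on the rack \(C\), and both agree with \(L_y\) outside \(C\). In the quandle case, \(C\) is a quandle and \(M_{ii}=0\), so each \(L_x\) fixes \(x\).

If \(M\) has no zero column, then each \(Q_i\) is a plain orbit. If the \(z_i\) generate \(A\), then \eqref{eq:generate} shows that the group induced on each \(O\) is \(H_O\). So each \(O\) is an orbit, and it is large or active by \eqref{eq:active}. This proves the criterion for validity.

In any rack of type \(\tau\), translations from plain orbits restrict to elements of \(A\), and the action of \(L_x\) on a pair depends only on the orbit of \(x\). Hence every class counted by \(E_\tau(m,\ell)\) arises from a valid array. An isomorphism between the racks of two valid arrays restricts to an automorphism of \(\tau\) and permutes the \(Q_i\). Swapping the two points of a pair does not alter an array. So the two racks are isomorphic if and only if the arrays lie in one \(\Lambda\)-orbit.
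\end{proof}

The fixed-point estimate in the next proof follows \cite[Lemma~3.1]{SF}.

\begin{lemma}\label{lem:burnside}
Let \(\ell\le2m\). If \(m\) exceeds an absolute constant, then \(E_\tau(m,\ell)\le2N/(m!\,\ell!)\) for every \(\tau\). For fixed \(\tau\) and \(m\to\infty\),
\[
E_\tau(m,\ell)=\bigl(1+O(m^22^{-m})\bigr)\frac{N}{a\,m!\,\ell!}.
\]
\end{lemma}

\begin{proof}
At most \((3m)^r\) elements of \(\Sym(m)\times\Sym(\ell)\) move exactly \(r\) rows of \(M\). Such an element moves at least \(r(m-1)\) of the unconstrained positions of \(M\). A fixed matrix is constant on each cycle of positions, so the element fixes at most \(2^{-r(m-1)/2}N\) arrays. Summing over \(r\ge2\) gives \(O(m^22^{-m})N\), with an absolute constant. Burnside's lemma for \(\Sym(m)\times\Sym(\ell)\) now gives the first assertion.

Fix \(\tau\). By the same estimate, the elements of \(\Lambda\) outside \(\Aut\tau\) have \(O(m^22^{-m})N\) fixed points in total. Consider an array fixed by \(\alpha\in\Aut\tau\). If \(\alpha\) moves an orbit, then two specified rows of \(W\) are equal. If \(\alpha\) does not centralize \(A\), then all \(z_i\) lie in a specified proper subgroup. In either case \(\alpha\) fixes at most \(2^{-m}N\) arrays. The other \(|\Aut\tau|/a\) automorphisms fix every array. Burnside's lemma for \(\Lambda\) gives the required upper bound.

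The fraction of arrays in which \(M\) has a zero column is at most \(m2^{1-m}\). The fraction in which the \(z_i\) do not generate the fixed group \(A\) is \(O(2^{-m})\). Every \(\Lambda\)-orbit has at most \(a\,m!\,\ell!\) elements, so Lemma~\ref{lem:arrays} gives the lower bound.
\end{proof}

\begin{lemma}\label{lem:sum}
For a fixed type \(\tau\),
\[
E_\tau(n)=\frac{1+O(2^{-n/3})}{a}\sum_{2m+\ell=n-k}\frac{N(m,\ell)}{m!\,\ell!}
\sim\frac{F_\tau(n)}{a}\,\vartheta(\xi-k+t-b),
\]
where
\[
F_\tau(n)=\frac{(n/2)^{k/2}e^\lambda}{\sqrt{2\pi\lambda}\,(n/2)!}\,
2^{(n-\epsilon-\delta)^2/4-b(t-\epsilon)+\lambda^2/4-\lambda s/2}.
\]
\end{lemma}

\begin{proof}
If \(\ell>n^{2/3}\) and \(n\) is large, then \eqref{eq:N} gives
\[
\log N\le(n-\epsilon-\delta)^2/4-n^{4/3}/5.
\]
The summand with \(\ell\le1\) has logarithm \((n-\epsilon-\delta)^2/4-O(n\log n)\). Since \(E_\tau(m,\ell)\le N\), the range \(\ell>n^{2/3}\) is absorbed in the error term on both sides. Lemma~\ref{lem:burnside} applies in the remaining range and gives the equality.

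Put \(j=(k+\ell)/2=n/2-m\). The logarithmic convexity of the gamma function gives, for all \(k,\ell,m\ge0\),
\begin{equation}\label{eq:gamma}
m^j\le\frac{(n/2)!}{m!}\le(n/2+1)^j\le e\,(n/2)^j.
\end{equation}
Using \eqref{eq:N} and \((n/2)^{1/2}=\lambda2^{\lambda/2}\), we can write
\[
\frac{N(m,\ell)}{m!\,\ell!}=F_\tau(n)\,w_\ell\,2^{-(\ell+s-\lambda)^2/4},
\qquad
w_\ell=\frac{(n/2)!}{m!\,(n/2)^j}\cdot
\frac{\sqrt{2\pi\lambda}\,\lambda^\ell}{e^\lambda\,\ell!}.
\]
The quantity \(\lambda^\ell/\ell!\) is largest at \(\ell=\lfloor\lambda\rfloor\). By \eqref{eq:gamma} and Stirling's formula, the \(w_\ell\) are therefore uniformly bounded, and \(w_\ell\to1\) uniformly on \(|\ell-\lambda|\le U\) for each fixed \(U\). The sum of \(2^{-(\ell+s-\lambda)^2/4}\) over integers outside this interval tends to zero as \(U\to\infty\), uniformly in \(n\). Its sum over all integers \(\ell\equiv n-k\pmod2\) is \(\vartheta(\xi-k+t-b)\), which is bounded away from zero. This proves the asymptotic formula.
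\end{proof}

Lemma~\ref{lem:sum} applies in particular to the empty type, for which \(s=-\epsilon\). It gives
\begin{equation}\label{eq:empty}
E_\emptyset(n)=\frac{2^{(n-\epsilon)^2/4+O((\log n)^2)}}{(n/2)!}.
\end{equation}
Since \(2^{\lambda/2}\sim(n/2)^{1/2}/\log n\), it also gives, for each fixed \(\tau\),
\begin{equation}\label{eq:ratio}
\frac{E_\tau(n)}{E_\emptyset(n)}\sim
\frac{2^{\delta^2/4-b(t-\epsilon)}}{a}\,
\frac{\vartheta(\xi-k+t-b)}{\vartheta(\xi)}\,
\frac{(n/2)^{(k+b-t)/2}}{(\log n)^{b-t}}\,2^{-\delta(n-\epsilon)/2}.
\end{equation}

We also need a bound in which \(\tau\) may vary with \(n\). Put
\[
f(x)=\frac{x(2n-x)}4=\frac{n^2-(n-x)^2}{4}.
\]
On \([0,n]\) this function is increasing and satisfies \(f(x)\ge xn/4\).

\begin{lemma}\label{lem:uniform}
For all large \(n\) and all nonempty types \(\tau\) with \(k\le n\),
\[
E_\tau(n)\le E_\emptyset(n)\,2^{-f(\delta)+O(k\sqrt n\log n)},
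\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Put \(V=2^{(n-\epsilon-\delta)^2/4}\). By \eqref{eq:empty}, it suffices to show that \(E_\tau(n)\le2^{O(k\sqrt n\log n)}V/(n/2)!\). If \(k\ge\sqrt n\), this follows from \(E_\tau(m,\ell)\le N\le V\) and \((n/2)!\le n^n\).

Let \(k<\sqrt n\). If \(m<n/4\), then \(\ell+s\ge n/2-2k\ge n/3\), so \(N\le2^{-n^2/36}V\). These terms contribute at most \(V/(n/2)!\). If \(m\ge n/4\), then \(\ell\le2m\). By Lemma~\ref{lem:burnside} and \eqref{eq:gamma}, these terms contribute at most
\[
\frac{2eV(n/2)^{k/2}}{(n/2)!}\sum_{\ell\ge0}\frac{(n/2)^{\ell/2}}{\ell!}
=\frac{V}{(n/2)!}\,2^{O(k\log n+\sqrt n)}.\qedhere
\]
\end{proof}

\section{Racks with many elements in large orbits}\label{sec:many}

Lemma~\ref{lem:types} is too weak when \(h\) is close to \(n\), and in that range we encode the whole rack directly. The first lemma is a standard fact of the kind used in randomized algorithms for permutation groups; see \cite{BCFLS}. We include a proof.

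\begin{lemma}\label{lem:orbits}
Every \(G\le\Sym(n)\) has a subgroup \(K\) with the same orbits as \(G\) that is generated by \(O(\log n)\) elements.
\end{lemma}

\begin{proof}
Suppose that \(K\le G\) has \(r\) more orbits than \(G\). At least \(r\) of the \(K\)-orbits occupy at most half of the \(G\)-orbit containing them. A uniformly random \(g\in G\) sends a given point of such a \(K\)-orbit outside it with probability at least \(1/2\). So some \(g\) fails to preserve at least \(r/2\) of the \(K\)-orbits. Each of these merges with another in \(\langle K,g\rangle\). Hence adjoining \(g\) reduces \(r\) to at most \(3r/4\). Start from the trivial group and repeat.
\end{proof}

\begin{lemma}\label{lem:global}
Let \(3\le d\le h\le n\). The number of racks on \(\{1,\ldots,n\}\) with exactly \(h\) points in large orbits and with largest orbit size \(d\) is at most
\[
2^{(n-d-(h-d)/8)^2/4+O(n^{5/3}\log n)},
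\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Consider such a rack, with inner automorphism group \(G\), and let \(O_*\) be the first orbit of size \(d\), ordering orbits by their least points. Put \(\Delta=\lceil n^{1/3}\rceil\). Call an orbit short if it has at most \(\Delta\) points, and long otherwise. Represent each orbit by its least point.

For a union \(S\) of short orbits, let \(J_S=\langle L_y:y\in S\rangle\). Starting with \(S\) empty, add a short orbit to \(S\) whenever this reduces the number of \(J_S\)-orbits by more than \(n/\Delta\). The process stops after fewer than \(\Delta\) steps, so finally \(|S|\le\Delta^2\). Call the orbits of the final group \(J_S\) cells. If \(x\) lies in a short orbit, then \(L_x\) preserves all but at most \(2n/\Delta\) cells. Otherwise adding the orbit of \(x\) would reduce the number of cells by more than \(n/\Delta\).

We record the following information.
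\begin{enumerate}
\item[(i)] Generators of a subgroup \(K\le G\) as in Lemma~\ref{lem:orbits}. These determine the orbits. By \eqref{eq:equivariance}, it remains to determine \(L_x\) for the representatives \(x\).
\item[(ii)] The translations of the at most \(n/\Delta\) representatives of long orbits.
\item[(iii)] The set \(S\), the translations \(L_y\) for \(y\in S\), and the restrictions \(L_x|_S\) for all \(x\). These determine the cells.
\item[(iv)] For each representative \(x\) of a short orbit, the cells that \(L_x\) does not preserve, and the images under \(L_x\) of their least points.
\item[(v)] For each representative \(x\) of a short orbit, the image under \(L_x\) of the least point of each orbit of the stabilizer \(K_x\) on \(O_*\).
\end{enumerate}
In (v), the group \(K_x\) has index at most \(\Delta\) in \(K\), and \(K\) is transitive on \(O_*\). So at most \(\Delta\) images are recorded for each \(x\). They determine \(L_x|_{O_*}\), because \(L_x\) commutes with \(K_x\). The number of bits in the whole record is
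\[
O\bigl(n(\log n)^2+(n/\Delta+\Delta^2)\,n\log n\bigr)=O(n^{5/3}\log n).
\]

Fix a record, and let \(x\) represent a short orbit. For \(y\in S\) we have \(L_xL_y=L_{x*y}L_x\). The element \(x*y\) is known and belongs to \(S\), so both \(L_y\) and \(L_{x*y}\) are known. Hence \(L_x(w)\) determines \(L_x(L_y(w))\), and the value of \(L_x\) at one point of a cell determines it on that cell. This value is already known unless the cell lies outside \(O_*\) and is preserved by \(L_x\). For such a cell \(\Omega\) there are at most \(|\Omega|\) choices. Thus at most \(2^{XY}\) racks have this record, where \(X\) is the number of orbits and \(Y\) is the sum of \(\log|\Omega|\) over the cells outside \(O_*\).

Suppose that there are \(n_1\) orbits of size one and \(n_2\) of size two. Since \(\log j\le j(\log3)/3\) for every positive integer \(j\),
\[
X\le1+n_1+n_2+\frac{h-d}3,\qquad
Y\le n_2+\frac{\log3}{3}(h-d).
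\]
As \(n_1+2n_2=n-h\) and \((2-\log3)/3>1/8\), we obtain
\[
X+Y\le1+n-d-\frac{h-d}{8}.
\]
The inequality \(XY\le(X+Y)^2/4\) completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:reductive} and~\ref{thm:count}}

We first combine the two ranges of \(h\).

\begin{lemma}\label{lem:tail}
The following bounds hold uniformly for \(0<D\le n\) and \(3\le d\le n\).
\begin{enumerate}
\item[(a)] The number of classes of order \(n\) with \(h\le n^{3/4}\) and defect at least \(D\) is at most \(E_\emptyset(n)\,2^{-(1-o(1))f(D)}\).
\item[(b)] The number of classes of order \(n\) with \(h>n^{3/4}\) and an orbit of size at least \(d\) is at most \(E_\emptyset(n)\,2^{-(1-o(1))\max\{f(d),\,n^{7/4}/32\}}\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), fix \(3\le k\le n\) and put \(D_k=\max\{D,k/8\}\). By Lemma~\ref{lem:types}, there are at most \(2^{O(kn^{3/4}(\log n)^2)}\) relevant types with this \(k\). Each has \(D_k\le\delta\le n\), by Lemma~\ref{lem:defect}(a). By Lemma~\ref{lem:uniform}, together they contribute at most
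\[
E_\emptyset(n)\,2^{-f(D_k)+O(kn^{3/4}(\log n)^2)}.
\]
Since \(f(D_k)\ge kn/32\), this is at most \(n^{-1}E_\emptyset(n)\,2^{-(1-o(1))f(D_k)}\), uniformly in \(k\) and \(D\). Use \(f(D_k)\ge f(D)\) and sum over \(k\).

For (b), put \(x=\max\{d,n^{3/4}/8\}\). If the largest orbit has size \(d'\ge d\), then \(x\le d'+(h-d')/8\le n\). Summing Lemma~\ref{lem:global} over \(h\) and \(d'\) gives at most \(2^{n^2/4-f(x)+O(n^{5/3}\log n)}\) racks. We have \(f(x)\ge n^{7/4}/32\), and \(E_\emptyset(n)=2^{n^2/4-O(n\log n)}\) by \eqref{eq:empty}. This gives (b).
\end{proof}

\begin{theorem}\label{thm:types}
We have \(T(n)\sim E_\emptyset(n)\). Let \(\mathcal T\) be any fixed nonempty set of types, and let \(\mathcal T_0\) be the finite set of its members of least defect. Then the proportion of isomorphism classes of order \(n\) whose type lies in \(\mathcal T\) is asymptotic to the sum over \(\tau\in\mathcal T_0\) of the right side of \eqref{eq:ratio}. Almost all of these classes have type in \(\mathcal T_0\).
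\end{theorem}

\begin{proof}
By Lemma~\ref{lem:defect}(a), the least defect \(D_0\) is attained, \(\mathcal T_0\) is finite, and there is a constant \(D>D_0\) such that all other members of \(\mathcal T\) have defect at least \(D\). Lemma~\ref{lem:tail}, with \(d=3\), shows that these other members contribute at most \(E_\emptyset(n)\,2^{-Dn/2+o(n)}\) classes. By \eqref{eq:ratio}, each member of \(\mathcal T_0\) contributes \(E_\emptyset(n)\,2^{-D_0n/2+O(\log n)}\). Hence the number of classes with type in \(\mathcal T\) is asymptotic to \(\sum_{\tau\in\mathcal T_0}E_\tau(n)\). Taking \(\mathcal T\) to be the set of all types gives \(T(n)\sim E_\emptyset(n)\). Now apply \eqref{eq:ratio}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (a), let \(\mathcal T\) consist of the types with an orbit of size at least \(d\). By Lemma~\ref{lem:defect}(b), all of them have defect at least \(\delta_d\). One of defect \(\delta_d\) is given by a regular abelian group \(A\) of order \(d\) on \(C\) and the common value \(g\in A\) of the maps \(L_x|_C\), \(x\in C\). For quandles we must have \(g=1\). Every such pair \((A,g)\) occurs: adjoin points that are fixed by all translations and that act on \(C\) as generators of \(A\).

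Two of these types are isomorphic exactly when the pairs \((A,g)\) are isomorphic. We have \(\Aut\tau=A\cdot(\Aut A)_g\), a semidirect product in which the centralizer of \(A\) is \(A\). Thus \(a=|(\Aut A)_g|\). By the orbit-stabilizer theorem, the sum of \(1/a\) over the types with a given \(A\) is \(d^{1-\epsilon}/|\Aut A|\). These types have \(k=d\), \(t=1\) and \(b=\log d\), so \(2^{-b(t-\epsilon)}=d^{\epsilon-1}\). Theorem~\ref{thm:types} now gives (a).

The upper bound in (b) follows from Lemma~\ref{lem:defect}(b) and Lemma~\ref{lem:tail} with \(D=\delta_d\), since \(f(d)\ge f(\delta_d)\).

For the lower bound, let \(\tau\) be the type above with \(A\) cyclic of order \(d\) and \(g=1\). As \(d<n\), we can write \(n=d+2m+\ell\) with \(m\ge0\) and \(\ell\in\{1,2\}\). Each column of \(M\) has at least \(m\) unconstrained entries. So the fraction of matrices \(M\) with a zero column is at most \(m2^{-m}\le1/2\). Independently, \(z_1\) generates \(A\) in at least a fraction \(1/d\) of the arrays. We also have \(|\Lambda|\le2\,d!\,(n/2)!\). By Lemma~\ref{lem:arrays}, \eqref{eq:N} and \eqref{eq:empty},
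\[
E_\tau(n)\ge\frac{N}{4d\cdot d!\,(n/2)!}
\ge E_\emptyset(n)\,2^{-f(\delta_d)-O(d(\log n)^2)}.
\]
Since \(f(\delta_d)\ge dn/32\) and \(T(n)\sim E_\emptyset(n)\), this proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reductive}]
A permutation group is abelian if and only if its restriction to every orbit is abelian. So a rack fails to be \(2\)-reductive exactly when some group \(H_O\) in its type is nonabelian. By Lemma~\ref{lem:defect}(c), the dihedral type is the unique such type of least defect. By Theorem~\ref{thm:types}, almost all classes that are not \(2\)-reductive have this type, and their proportion among all classes is asymptotic to
\[
2\cdot\frac{\vartheta(\xi-2)}{\vartheta(\xi)}\cdot\frac n2\log n\cdot2^{-(n-\epsilon)}
=\frac{2^\epsilon n\log n}{2^n}.
\]

For the dihedral type, \(A\) is trivial, so every \(x\notin C\) acts trivially on \(C\). If \(n>3\), such an \(x\) exists, and mediality would give \(L_yL_z=L_zL_y\) for all \(y,z\in C\). This is false. Thus the nonmedial classes include those of dihedral type and are included among those that are not \(2\)-reductive. Their proportion has the same asymptotic value.
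\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We have \(E_\emptyset(n)=(1-p_3(n))T(n)\). Corollary~\ref{cor:sharp} gives \(p_3(n)=O(n^2(3/4)^{n/2})\), and \(2^{-n/3}\le(3/4)^{n/2}\). Both formulas now follow from Lemma~\ref{lem:sum} for the empty type.
\end{proof}

\section*{Use of generative AI}
The arguments and the text of this manuscript were produced by Claude, an AI system made by Anthropic. No proof depends on machine computation.

\begin{thebibliography}{9}
\bibitem{Ashford}
M. Ashford, \emph{Graphs of algebraic objects}, DPhil thesis, University of Oxford, 2016.

\bibitem{AR}
M. Ashford and O. Riordan, \emph{Counting racks of order \(n\)}, Electron. J. Combin. \textbf{24} (2017), no.~2, Paper 2.32, 20 pp.
\href{https://doi.org/10.37236/6330}{doi:10.37236/6330}.

\bibitem{BCFLS}
L. Babai, G. Cooperman, L. Finkelstein, E. Luks and \'A. Seress, \emph{Fast Monte Carlo algorithms for permutation groups}, J. Comput. System Sci. \textbf{50} (1995), 296--308.

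\bibitem{Blackburn}
S. R. Blackburn, \emph{Enumerating finite racks, quandles and kei}, Electron. J. Combin. \textbf{20} (2013), no.~3, Paper 43, 9 pp.
\href{https://doi.org/10.37236/3262}{doi:10.37236/3262}.

\bibitem{JPSZ}
P. Jedli\v{c}ka, A. Pilitowska, D. Stanovsk\'y and A. Zamojska-Dzienio, \emph{The structure of medial quandles}, J. Algebra \textbf{443} (2015), 300--334.

\bibitem{SF}
A. Saki and U. Faghihi, \emph{Almost all finite racks and quandles are 2-reductive}, preprint, 2026.
\href{https://arxiv.org/abs/2611.38186}{arXiv:2611.38186}.

\bibitem{VY}
P. Vojt\v{e}chovsk\'y and S. Y. Yang, \emph{Enumeration of racks and quandles up to isomorphism}, Math. Comp. \textbf{88} (2019), no.~319, 2523--2540.
\href{https://doi.org/10.1090/mcom/3409}{doi:10.1090/mcom/3409}.
\end{thebibliography}
\end{document}
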